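# Bubbling for the linearly perturbed critical Lane–Emden system: a sharp criterion, and nodal two-bubble solutions in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Pistoia constructed blowing-up solutions of the Brezis–Nirenberg problem for the Lane–Emden system when $N\ge8$ and $1<p<\frac{N-1}{N-2}$. We treat every dimension $N\ge3$ and every point of the critical hyperbola. Under an explicit condition on the coefficients we obtain at least $\operatorname{cat}(\Omega)$ positive one-bubble solutions, and for $p,q\ge1$ we show that this condition is necessary. We also construct solutions with one positive and one negative bubble in every domain. This answers a question of Kim and Pistoia, except in one subcase for two pairs $(N,p)$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain. Fix $\alpha,\beta_1,\beta_2\in\mathbb R$ and write $f_s(t)=|t|^{s-1}t$. For small $\epsilon>0$ we study classical solutions of

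$$
\begin{cases}-\Delta u=f_p(v)+\epsilon(\alpha u+\beta_1v)&\text{in }\Omega,\\ -\Delta v=f_q(u)+\epsilon(\beta_2u+\alpha v)&\text{in }\Omega,\\ u=v=0&\text{on }\partial\Omega,\end{cases}
\qquad \frac1{p+1}+\frac1{q+1}=\frac{N-2}N, \tag{1.1}
$$

where $0<p\le q$. Put

$$a=\frac N{q+1},\qquad b=\frac N{p+1},\qquad p_0=\frac N{N-2},\qquad m=\min\{N-2,\ (N-2)p-2\}.$$

Let $(U,V)$ be the positive radial ground state of $-\Delta U=V^p$, $-\Delta V=U^q$ in $\mathbb R^N$ with $U(0)=1$ (see [L, HV]). Set

$$U_{\mu,\xi}=\mu^{-a}U\big(\tfrac{\cdot-\xi}\mu\big),\qquad V_{\mu,\xi}=\mu^{-b}V\big(\tfrac{\cdot-\xi}\mu\big),\qquad X=L^{q+1}(\Omega)\times L^{p+1}(\Omega).$$

Let $\Omega^{(k)}$ be the set of $k$-tuples of distinct points of $\Omega$. Solutions $(u_n,v_n)$ with $\epsilon_n\to0$ form a *$k$-bubble sequence with signs* $\varsigma_i=\pm1$ if

$$\Big\|(u_n,v_n)-\sum_{i=1}^k\varsigma_i(U_{\mu_{i,n},\xi_{i,n}},V_{\mu_{i,n},\xi_{i,n}})\Big\|_X\to0$$

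for some $\mu_{i,n}\to0$ and some $(\xi_{1,n},\dots,\xi_{k,n})$ in a compact subset of $\Omega^{(k)}$. We speak of *$k$-bubble solutions* if this holds along every sequence $\epsilon_n\to0$.

### Known results

Kim and Pistoia [KP, Theorem 1.1] found a one-bubble solution when $N\ge8$, $1<p<\frac{N-1}{N-2}$, and

$$\beta_1>0,\qquad\text{or}\quad\beta_1=0<\alpha,\qquad\text{or}\quad\beta_1=\alpha=0<\beta_2. \tag{1.2}$$

They proved positivity when $\beta_1,\beta_2\ge0$, and obtained multi-bubble solutions in dumbbell domains. They asked whether, under the same hypotheses, every domain carries a solution with one positive and one negative bubble.

To my knowledge, [KP] is still the best construction of one-bubble solutions of (1.1) with general coefficients. Guo, Hu and Peng [GHP] studied the nondegeneracy of these solutions. Guo and Xuanyuan [GX] built nodal solutions with many bubbles in a ball, for $7\le N\le11$, $\alpha=\beta_1=0$ and a restricted range of $p$.

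Variational existence results are due to Hulshof, Mitidieri and Van der Vorst [HMV] and to Guimarães and Moreira dos Santos [GM]. For $p>1$, $\alpha=0$ and $\beta_1,\beta_2>0$, the main theorem of [GM] gives a positive solution if $N\ge4$, or if $N=3$ and $p\le7/2$.

For $\alpha=\beta_1=0$ the system is a single fourth-order equation; see [G, MS]. For the scalar Brezis–Nirenberg equation see [R, MP, MiP, PRV]. We claim no novelty for the scalar equation.

### New results

We say that **(C)** holds if one of the following holds.

* **(C1)** $p<q$ and $(p-1)\beta_1>0$.
* **(C2)** $p<q$, $(p-1)\beta_1=0$, $\alpha>0$ and $m\ge2$. If $p<1$, we also require $\beta_2=0$ or $pa>1$.
* **(C3)** $p<q$, $(p-1)\beta_1=\alpha=0$ and $\beta_2>0$. Moreover $q<\min\{N-1,p+2\}$ if $p>1$, and $q\le2p+1$ if $p\le1$.
* **(C4)** $p=q$, $N\ge4$ and $2\alpha+\beta_1+\beta_2>0$.

**Theorem 1.** *(i) If (C) holds, then for all small $\epsilon>0$ problem (1.1) has at least $\operatorname{cat}(\Omega)$ one-bubble solutions with $u,v>0$.*

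*(ii) If $p\ge1$ and (1.1) has a one-bubble sequence, then (C) holds.*

The hypotheses of [KP] imply (C). Theorem 1 removes their restrictions on $N$ and $p$ and their sign condition for positivity, and it adds multiplicity and a converse. For $p<1$ the favourable sign of $\beta_1$ is negative.

Theorem 1 also settles Open Problem 2 of [GM]. That problem asks for the optimal interval $[p_*,p^*]$ of exponents for which there is no positive solution in the unit ball of $\mathbb R^3$ when $\alpha=0$, $\beta_1=\beta_2=1$ and $\epsilon$ is small. It was known that $4\le p_*\le5\le p^*\le13/2$. By (C1) and the symmetry between $u$ and $v$, we get $p_*=p^*=5$.

To describe the blow-up, let $\Gamma$ be the fundamental solution of $-\Delta$. Let $G(x,y)=\Gamma(x-y)-H(x,y)$ be the Dirichlet Green function, extended by zero outside $\Omega$, and let $A=\int_{\mathbb R^N}U^q$. For $(d,\xi)\in(0,\infty)^k\times\Omega^{(k)}$ put $g=A\sum_i\varsigma_id_i^aG(\cdot,\xi_i)$ and

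$$
W(d,\xi)=\begin{cases}\displaystyle\frac1{p+1}\int_{\mathbb R^N}\Big[\sum_i\big(Ad_i^a\Gamma(x-\xi_i)\big)^{p+1}-|g|^{p+1}\Big]dx,&p<p_0,\\[3mm]
\displaystyle AA'\Big[\sum_id_i^mH(\xi_i,\xi_i)-\sum_{i\ne j}\varsigma_i\varsigma_jd_i^ad_j^bG(\xi_i,\xi_j)\Big],&p\ge p_0.\end{cases} \tag{1.3}
$$

Here $A'=\int_{\mathbb R^N} V^p$ if $p>p_0$, and $A'=\lim_{t\to\infty}(\log t)^{-1}\int_{B_t}V^p$ if $p=p_0$. The integral in (1.3) converges because $(N-2)p<N<(N-2)(p+1)$. The function $W$ is $m$-homogeneous in $d$. For $k=1$ we write $W=d^m\tau(\xi)$, and then $\tau>0$.

Let $\ell=|\log\mu|$. Put $\omega(\mu)=\mu^m$ if $p\ne p_0$, and $\omega(\mu)=\mu^m\ell$ if $p=p_0$. Define

$$T_1(\mu)=\tfrac12\int_{B_1}V_{\mu,0}^2,\qquad T_2(\mu)=\int_{B_1}U_{\mu,0}V_{\mu,0},\qquad T_3(\mu)=\tfrac12\int_{B_1}U_{\mu,0}^2,$$

and define $\beta,T,\vartheta,\sigma$ by the following table.

| Case | $\beta$ | $T$ | $\vartheta(\mu)$ | $\sigma$ |
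|---|---|---|---|---|
| (C1), $N=3$ | $\beta_1$ | $T_1$ | $\mu^{\sigma}$ | $2a$ |
| (C1), $N\ge4$ | $\beta_1$ | $T_1$ | $\mu^{\sigma}$ if $N\ge5$; $\mu^\sigma\ell$ if $N=4$ | $N-2b$ |
| (C2) | $\alpha$ | $T_2$ | $\mu^2$ if $m>2$; $\omega\ell$ if $m=2$ | $2$ |
| (C3) | $\beta_2$ | $T_3$ | $\mu^\sigma$ if $2m>N$; $\mu^\sigma\ell$ if $2m=N$ | $N-2a$ |
| (C4) | $\alpha+\frac{\beta_1+\beta_2}2$ | $T_2$ | as in (C2) | $2$ |

By (2.1) below, $T/\vartheta\to c_*\in(0,\infty)$ as $\mu\to0$. Put

$$Q(d,\xi)=c_*\beta\sum_id_i^\sigma\quad(N\ge4),\qquad Q(d,\xi)=\frac{\beta_1}2\int_\Omega g^2\quad(N=3).$$

The function $Q$ is $\sigma$-homogeneous in $d$, and $\sigma Q>0$ under (C). It is smooth: for $N=3$, the function $\int G(x,\xi)G(x,\xi')dx+|\xi-\xi'|/8\pi$ is biharmonic in each variable.

**Theorem 2.** *Consider any one-bubble sequence if $p\ge1$, or a sequence of the solutions of Theorem 1(i) if $p<1$. Suppose that $\xi_n\to\xi$. Then $\xi$ is a critical point of $\tau\,|Q(1,\cdot)|^{-m/\sigma}$, and*

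$$\frac{\epsilon_n\vartheta(\mu_n)}{\omega(\mu_n)}\to\frac{m\,\tau(\xi)}{\sigma Q(1,\xi)}.$$

**Theorem 3.** *Assume $p\ge1$ and (C), and let $\sigma_*=\frac{m(a+1)}{m+1}$. If $N=3$ or $\sigma\ne\sigma_*$, then for all small $\epsilon>0$ problem (1.1) has a two-bubble solution with signs $(+,-)$. If $N=3$ or $\sigma>\sigma_*$, it has at least $N$ pairs $\pm(u,v)$ of such solutions.*

In the range of [KP] we have $a>2$ and $N-4<m<N-3$. In the first two cases of (1.2), $\sigma\le2<a<\sigma_*$. In the third case, $\sigma=\sigma_*$ is equivalent to

$$(2N-5)m^2-(N^2-2N+4)m-N^2=0 .$$

For $N\ge8$ this equation has a root in $(N-4,N-3)$ only when $N=10$ ($p\approx1.076$) or $N=11$ ($p\approx1.007$). Apart from these two pairs in the third case, Theorem 3 answers the question of [KP] affirmatively.

**Corollary 4.** *Assume (C) and $\sigma<m$. Let $\Omega_\eta$ be the dumbbell domains of [KP], obtained by joining disjoint domains $\Omega_1^*,\dots,\Omega_l^*$ by necks of thickness less than $\eta$. Choose $k$ of these domains and $k$ signs, all positive if $p<1$. For each small $\eta$ and all $0<\epsilon<\epsilon_0(\eta)$, there is a $k$-bubble solution with these signs and with one bubble in each chosen domain.*

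We do not treat concentration at the boundary, the converse for $p<1$, or the case $N\geq4$, $\sigma=\sigma_*$ of Theorem 3.

**Method.** We use the nonlinear projection of [KP] and a reduction in weighted sup norms, in the spirit of [DFM]. Our constraints are compactly supported and commute exactly with translations and dilations. Each derivative of the reduced energy is then exactly a local Pohozaev expression (compare [PWY]), and an $o(1)$ bound on the remainder suffices for a $C^1$ expansion. A suitable test function leads to the formula (1.3), from which the coercivity needed for opposite signs follows by a pointwise inequality. The use of category and of the Borsuk–Ulam theorem follows [R] and [BMP].

## 2. Preliminaries

We have $a+b=N-2$, $pb=a+2=N-b$, $qa=b+2=N-a$, $q>1$, $pq>1$ and $m=\min\{a+b,(p+1)a\}$. Hence $m>2a$ if $1<p<q$, and $m\le2a$ otherwise. If $p=q$, then $U=V$.

We use three published results.

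**Decay** [HV, Theorem 2]. As $r=|x|\to\infty$, the following quantities have positive finite limits:

$$r^{N-2}V,\qquad r^mU\ \ (p\ne p_0),\qquad r^mU/\log r\ \ (p=p_0). \tag{2.1}$$

Since $U$ and $V$ are positive, radial and superharmonic, also $r|U'|\le(N-2)U$ and $r|V'|\le(N-2)V$.

**Nondegeneracy** [FKP, Theorem 1]. On the whole hyperbola, the solutions in $\dot W^{2,\frac{p+1}p}(\mathbb R^N)\times\dot W^{2,\frac{q+1}q}(\mathbb R^N)$ of

$$-\Delta\phi=pV^{p-1}\psi,\qquad-\Delta\psi=qU^{q-1}\phi$$

are spanned by $(\phi_0,\psi_0)=(aU+x\cdot\nabla U,\ bV+x\cdot\nabla V)$ and $(\phi_l,\psi_l)=(\partial_lU,\partial_lV)$, $1\le l\le N$.

**Green function.** Let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. Then $G(x,y)\asymp|x-y|^{2-N}\min\{1,\delta(x)\delta(y)|x-y|^{-2}\}$; see [Z]. Consequently

$$c\,\delta(x)\delta(y)\le|x-y|^{N-2}G(x,y)\le C\min\Big\{1,\frac{\delta(x)}{|x-y|},\frac{\delta(x)}{\delta(y)}\Big\}. \tag{2.2}$$

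We write $KF=\int_\Omega G(\cdot,y)F(y)dy$.

**Conventions.** Fix $k$ and the signs, all positive if $p<1$. Let $(d,\xi)$ range over a compact subset of $(0,\infty)^k\times\Omega^{(k)}$. Put $\mu_i=\mu d_i$ and $(U_i,V_i)=(U_{\mu_i,\xi_i},V_{\mu_i,\xi_i})$. All estimates are uniform on this compact set, and $o(\cdot)$ refers to the limit

$$\mu\to0,\qquad\bar\epsilon:=\epsilon\big(1+|\beta_1|\mu^{-(1-p)_+b}+|\beta_2|\mu^{-(1-p)_+a}\big)\to0. \tag{2.3}$$

For $p\ge1$ this imposes no relation between $\epsilon$ and $\mu$.

Let $\rho(x)=\mu+\min_i|x-\xi_i|$ and $\gamma=a\min\{1,p\}$, so that $q\gamma>a$. Define

$$\mathsf u=\mu^\gamma\rho^{-a-\gamma},\qquad\mathsf v=\mu^a\rho^{2-N}\delta,\qquad\bar U=\sum_iU_i,\qquad\bar V=\sum_iV_i,\qquad\nu=\mu^{-a}\omega(\mu).$$

By (2.1), in $\Omega$ we have

$$\bar V\asymp\mu^a\rho^{2-N},\qquad\bar U\le C\nu\rho^{-m},\qquad\bar U\le C\mathsf u,\qquad\mu^{pa}\le\nu\le C\mu^\gamma .$$

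Moreover $\bar U\asymp\mathsf u$ if $p\le1$ or $p=q$, while $\bar U=o(\bar V)$ if $1<p<q$.

**Lemma 5.**

*(a) $\sum_iKU_i^q\asymp\mathsf v$. If $|F|\le C\mathsf u^q$, then $|KF|\le C\mathsf v$. If in addition $\mu^{qa}F\to0$ uniformly on $\{\rho\le t\mu\}$ for each $t$, then $KF=o(\mathsf v)$.*

*(b) $K\bar V^p\le C\bar U$, $K\bar U\le C\bar U$ and $K\bar V\le C\mathsf v$.*

*(c) $\epsilon K(|\alpha|\mathsf u+|\beta_1|\mathsf v)\le C\bar\epsilon\,\mathsf u$ and $\epsilon K(|\beta_2|\mathsf u+|\alpha|\mathsf v)\le C\bar\epsilon\,\mathsf v$.*

*(d) If $v=\sum\varsigma_iV_i+o(\bar V)+O(\mu^a)$, then for each $\eta>0$ we eventually have*

$$\Big|f_p(v)-\sum\varsigma_iV_i^p\Big|\le\eta\bar V^p+C_\eta\mu^{pa},\qquad\Big|Kf_p(v)-\sum\varsigma_iU_i\Big|\le\eta\bar U+C_\eta\nu .$$

*Proof.* We first show that

$$|F|\le M\rho^{-N}\ \text{ and }\ \|F\|_{L^1}\le M\quad\Longrightarrow\quad|KF|\le CM\rho^{2-N}\delta . \tag{2.4}$$

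Split the integral at $|y-x|=\rho(x)/2$. Use the pointwise bound inside and the $L^1$ bound outside. By (2.2), $|KF|\le CM\min\{\rho^{2-N},\delta\rho^{1-N}\}$. This gives (2.4), because $\max\{\delta,\rho\}\ge c$.

(a) We have $\mathsf u^q=\mu^a\rho^{-N}(\mu/\rho)^{q\gamma-a}$. So for $t\ge1$, (2.4) applies to $\mathsf u^q1_{\{\rho\ge t\mu\}}$ with $M=C\mu^at^{a-q\gamma}$. This proves the upper bounds and the last assertion. For the lower bound, integrate the lower bound in (2.2) over $B_\mu(\xi_i)$, where $U_i^q\ge c\mu^{a-N}$.

(b) The first bound follows from $KV_i^p\le\Gamma*V_i^p=U_i$, and the third from (2.4). For the second, note that $\min\{\Gamma(x-y),\Gamma(y-z)\}\le C\Gamma(x-z)$. Hence $\int_\Omega\Gamma(x-y)\Gamma(y-z)dy\le C\Gamma(x-z)$. Integrate this against $V_i^p(z)dz$.

(c) By (2.4), $K\mathsf v\le C\mathsf v$ and $K\mathsf u\le C\mu^{\gamma-a}\mathsf v$. The standard bound $\Gamma*(1+|\cdot|)^{-s}\le C(1+|\cdot|)^{2-s}$ for $2<s<N$ gives $K\rho^{-s}\le C\rho^{-t}$ whenever $t>0$, $s<N$ and $s\le t+2$. Thus $K\mathsf u\le C\mathsf u$. If $p\ge1$, then $N-2\le2a+2$, so $K\mathsf v\le C\mathsf u$. If $p<1$, use $\mathsf v\le C\mu^{-(1-p)b}\bar V^p$ and (b).

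(d) At each point, all but one of the $V_i$ are $O(\mu^a)$. The first bound therefore follows from $|f_p(s+t)-f_p(s)|\le\eta|s|^p+C_\eta|t|^p$. For the second, apply $K$ and use (b). The maximum principle gives $0\le U_i-KV_i^p\le C\nu$. ∎

## 3. The reduction

Let $E=L^\infty(\Omega)\times\delta L^\infty(\Omega)$, with norm $\|u/\mathsf u\|_\infty+\|v/\mathsf v\|_\infty$. It embeds into $X$ with a uniform constant. As in [KP], take

$$v^0=\sum_i\varsigma_iKU_i^q,\qquad u^0=Kf_p(v^0),\qquad w^0=(u^0,v^0).$$

By Lemma 5, $w^0$ is bounded in $E$. The maximum principle gives $v^0=\sum\varsigma_iV_i+O(\mu^a)$, so Lemma 5(d) applies. In particular $\|w^0-\sum\varsigma_i(U_i,V_i)\|_X\to0$.

The *rescaling at $\xi_i$* of a pair $(u,v)$ is $(\mu_i^au,\mu_i^bv)(\xi_i+\mu_i\,\cdot)$. The rescaling of $w^0$ tends to $\varsigma_i(U,V)$ locally uniformly.

The functions $\phi_0,\dots,\phi_N$ are linearly independent on $B_1$. Choose $\zeta_l\in C_c^\infty(B_1)$ with $\int\zeta_l\phi_j=\delta_{lj}$. Put $\zeta_{il}=\mu_i^{a-N}\zeta_l((\cdot-\xi_i)/\mu_i)$ and

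$$P(u,v)=\tfrac12\beta_1v^2+\alpha uv+\tfrac12\beta_2u^2 .$$

We seek $w=(u,v)$ and $\mathbf c=(c_{il})\in\mathbb R^{k(N+1)}$ such that

$$
\begin{gathered}
u=K[f_p(v)+\epsilon P_v],\qquad v=K\Big[f_q(u)+\epsilon P_u+\sum c_{il}\zeta_{il}\Big],\\
\int u\,\zeta_{il}=\varsigma_i\int U\zeta_l\quad\text{for all }i,l.
\end{gathered} \tag{3.1}
$$

**Proposition 6.** *There is $r_0>0$ such that, for small $\mu$ and $\bar\epsilon$, problem (3.1) has exactly one solution with $\|w-w^0\|_E+|\mathbf c|\le r_0$. It satisfies $\|w-w^0\|_E+|\mathbf c|=o(1)$ and is a $C^1$ function of $(\mu_i,\xi_i)_i$. If $p\ge1$, it is also the only solution with $\|w-w^0\|_X+|\mathbf c|\le r_0$.*

*Proof.* Write (3.1) as $\mathcal F(w,\mathbf c)=0$ by subtracting the right sides from the left sides.

*Step 1: mapping properties.* We have $f_p(v)=\mathsf v^pf_p(v/\mathsf v)$, $f_q(u)=\mathsf u^qf_q(u/\mathsf u)$ and $|\zeta_{il}|\le C\mathsf u^q$. If $p<1$, then also $v^0/\mathsf v\ge c$. By Lemma 5, $\mathcal F$ is a $C^1$ map into $E\times\mathbb R^{k(N+1)}$ on a ball of fixed radius about $(w^0,0)$. Its derivative has a modulus of continuity independent of the parameters. For $p\ge1$ the same holds with $X$ in place of $E$, by the Hölder and Hardy–Littlewood–Sobolev inequalities.

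In both norms the terms containing $\epsilon$ have operator norm $O(\bar\epsilon)$. Lemma 5(a), applied to $f_q(u^0)-\sum\varsigma_iU_i^q$, shows that $\mathcal F(w^0,0)=o(1)$.

*Step 2: the linearization.* Up to $O(\bar\epsilon)$, the derivative at $(w^0,0)$ is

$$\mathcal L(\phi,\psi,\mathbf c)=\Big(\phi-K[f_p'(v^0)\psi],\ \ \psi-K\big[f_q'(u^0)\phi+\textstyle\sum c_{il}\zeta_{il}\big],\ \ \big(\int\phi\,\zeta_{il}\big)_{i,l}\Big).$$

We claim that $\mathcal L$ is uniformly bounded below in the $E$ norm, and also in the $X$ norm if $p\ge1$. Otherwise, along a sequence $\mu\to0$, there are elements $(\phi,\psi,\mathbf c)$ of norm one whose images tend to zero.

Rescale at $\xi_i$ and pass to a subsequence. We obtain weak limits $\hat\phi\in L^{q+1}(\mathbb R^N)$ and $\hat\psi\in L^{p+1}(\mathbb R^N)$, and limits $\hat c_l$ of $c_{il}$, with

$$-\Delta\hat\phi=pV^{p-1}\hat\psi,\qquad-\Delta\hat\psi=qU^{q-1}\hat\phi+\sum_l\hat c_l\zeta_l,\qquad\int\hat\phi\,\zeta_l=0 .$$

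In the $E$ case, $|\hat\psi|\le CV$. So in both cases the right sides of the two equations lie in $L^{(p+1)/p}$ and $L^{(q+1)/q}$. By Liouville's theorem, $\hat\phi$ and $\hat\psi$ are their Newtonian potentials. The same is true of $\phi_l$ and $\psi_l$. By Fubini's theorem,

$$\int qU^{q-1}\hat\phi\,\phi_l+\hat c_l=\int pV^{p-1}\hat\psi\,\psi_l=\int qU^{q-1}\hat\phi\,\phi_l .$$

Thus $\hat c_l=0$. Nondegeneracy and the constraints now give $\hat\phi=\hat\psi=0$.

In the $E$ case, interior estimates for $K[f_p'(v^0)\psi]$ show that the rescalings of $\phi$ tend to zero locally uniformly. Lemma 5(a) gives $\psi=o(\mathsf v)$. The first component of $\mathcal L$ then gives $\phi=o(\mathsf u)$, a contradiction.

In the $X$ case, interior estimates and Rellich's theorem show that the rescalings of $\phi$ tend to zero in $L^{(q+1)/q}_{\rm loc}$. Also $\|u^0\|_{L^{q+1}(\{\rho>t\mu\})}\le Ct^{-\gamma}$. Hence $f_q'(u^0)\phi\to0$ in $L^{(q+1)/q}$. Therefore $\psi\to0$ in $L^{p+1}$, and then $\phi\to0$ in $L^{q+1}$. This is again a contradiction.

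*Step 3: conclusion.* On $E\times\mathbb R^{k(N+1)}$, the operator $\mathcal L$ is a compact perturbation of the identity. It therefore has a uniformly bounded inverse. The contraction principle gives existence, uniqueness and the $o(1)$ bound.

Different factorizations $\mu_i=\mu d_i$ give uniformly equivalent norms, so the solution depends only on $\epsilon$ and $(\mu_i,\xi_i)_i$. These parameters enter $\mathcal F$ smoothly, through the $\zeta_{il}$, and the implicit function theorem gives the $C^1$ dependence. For $p\ge1$, Steps 1 and 2 show that $\mathcal F$ is injective on an $X$-ball of fixed radius. ∎

From now on $(u,v,\mathbf c)$ denotes this solution. Elliptic regularity gives $u\in C^2(\overline\Omega)$ and $v\in C^3(\overline\Omega)$.

**Remark 7 (modulation).** Suppose that functions $\tilde u_n$ tend to $U$ in $L^1_{\rm loc}(\mathbb R^N)$. The maps

$$(t,y)\mapsto\Big(\int\tilde u_n(x)\,t^{a-N}\zeta_l\big(\tfrac{x-y}t\big)dx-\int U\zeta_l\Big)_{l}$$

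converge in $C^1$ near $(1,0)$. The limit vanishes at $(1,0)$, and its derivative there is the identity. So for large $n$ each map has exactly one zero in a fixed neighbourhood of $(1,0)$, and this zero tends to $(1,0)$. There are two consequences.

1. If $p\ge1$, the parameters of a one-bubble sequence can be changed by $o(\mu_n)$ so that the constraints in (3.1) hold. By uniqueness in $X$, its terms are then the solutions of Proposition 6, with $\mathbf c=0$.
2. If two parameter values give the same $(u,v)$, the two sums of bubbles are $o(1)$-close in $X$. After permuting bubbles of equal sign, the parameters differ by $o(\mu)$, and hence they coincide.

We distinguish two cases.

* **Case I:** $1<p<q$ and $\beta_1\ne0$.
* **Case II:** all other cases.

**Lemma 8.**

*(a) $v=\sum\varsigma_iV_i+o(\bar V)+O(\mu^a)$. On compact subsets of $\Omega\setminus\{\xi_1,\dots,\xi_k\}$, we have $\mu^{-a}v-g\to0$ uniformly and in $W^{2,2}$.*

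*(b) $|u|\le C(\bar U+\epsilon|\beta_1|\bar V)$. In Case I, $u=o(\bar V)$.*

*(c) In Case II, $|u|\le C\bar U$, and for each $\eta>0$ we eventually have $|u-\sum\varsigma_iU_i|\le\eta\bar U+C_\eta\nu$.*

*Proof.* (a) We have $v=v^0+o(\mathsf v)$. The functions $\mu_i^{-a}U_i^q$ are approximate identities of mass $A$, and they tend to zero uniformly away from $\xi_i$. This gives the uniform convergence. On the same sets $|\Delta(\mu^{-a}v)|\le C(\mu^{q\gamma-a}+\bar\epsilon)$, which gives convergence in $W^{2,2}$.

(b) Let $M=\sup|u|/(\bar U+\epsilon|\beta_1|\bar V)$, which is finite. The first equation and Lemma 5(b) give $M\le C+C\epsilon M$.

(c) We have $u-Kf_p(v)=o(\bar U)$. If $\beta_1=0$, this follows from (b) and Lemma 5(b). If $p\le1$ or $p=q$, it follows from Lemma 5(c), because $\mathsf u\asymp\bar U$. Now apply Lemma 5(b) and (d). ∎

## 4. The gradient of the reduced energy

As a function of $(\mu_i,\xi_i)_i$, define

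$$J=\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{|v|^{p+1}}{p+1}-\frac{|u|^{q+1}}{q+1}-\epsilon P(u,v)\Big).$$

Fix $i$. Let $\partial$ be one of the following parameter derivatives, with an associated vector field $Z$ and number $\kappa$:

$$\partial=\mu_i\partial_{\mu_i}=d_i\partial_{d_i},\quad Z=x-\xi_i,\quad\kappa=1;\qquad\text{or}\qquad\partial=\partial_{\xi_{i,j}},\quad Z=e_j,\quad\kappa=0 .$$

Put $D_s=Z\cdot\nabla+\kappa s$. The formal adjoint of $D_a$ is $-D_{N-a}$. Also $\Delta D_b=D_{N-a}\Delta$ and $\partial\zeta_{il}=-D_{N-a}\zeta_{il}$.

Using (3.1) and differentiating the constraints, we get

$$\partial J=\sum_{h,l}c_{hl}\int\zeta_{hl}\,\partial u=-\sum_lc_{il}\int u\,\partial\zeta_{il}=-\sum_lc_{il}\int\zeta_{il}\,D_au . \tag{4.1}$$

The third expression shows that $J\in C^2$. Rescaling the last one gives

$$\mu_i\nabla_{(\mu_i,\xi_i)}J=-(\varsigma_i\,\mathrm{Id}+o(1))(c_{il})_l .$$

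Hence **$\nabla J=0$ if and only if $\mathbf c=0$**, and in that case $(u,v)$ solves (1.1).

Let $\chi$ be a smooth cutoff function of small fixed radius, centred at $\xi_i$ and equal to $1$ near $\xi_i$. Its support lies in $\Omega$ and avoids the other $\xi_j$. Put

$$P^\sharp=\tfrac{N-2b}2\beta_1v^2+2\alpha uv+\tfrac{N-2a}2\beta_2u^2 .$$

Let **(C$^\pm$)** denote condition (C) with "$>0$" replaced by "$\ne0$" in each of its four cases. The table and the definition of $Q$ still apply.

**Proposition 9.** *The function $W$ is $C^1$. In Case II,*

$$\partial J=\omega(\mu)(\partial W+o(1))-\kappa\epsilon\int\chi P^\sharp, \tag{4.2}$$

*and, with each $\tilde T_j=(1+o(1))T_j(\mu_i)$,*

$$\epsilon\int\chi P^\sharp=\epsilon\big[(N-2b)\beta_1\tilde T_1+2\alpha\tilde T_2+(N-2a)\beta_2\tilde T_3\big]+o(\omega). \tag{4.3}$$

*Whenever (C$^\pm$) holds, in particular in Case I,*

$$\partial J=\omega(\mu)(\partial W+o(1))-\epsilon\vartheta(\mu)(\partial Q+o(1)). \tag{4.4}$$

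*Proof.* *Step 1: a Pohozaev identity.* Define $\varphi=-\partial g-\chi D_bg$. Since $a+b=N-2$, we have

$$(\partial+D_b)\big[d_i^a\Gamma(x-\xi_i)\big]=0.$$

So $\varphi$ extends smoothly to $\overline\Omega$ with uniform bounds, and it vanishes on $\partial\Omega$.

Test the differential equation for $v$ with $\chi D_au$, and the one for $u$ with $\psi=\chi D_bv+\mu^a\varphi$. By (4.1),

$$\partial J=\int(f_q(u)+\epsilon P_u)\chi D_au+\int(f_p(v)+\epsilon P_v)\psi+\mathcal R,\qquad\mathcal R=\int(\chi\,\Delta v\,D_au+u\,\Delta\psi).$$

Consider the operator

$$\mathcal Mh=\Delta(\chi D_bh)-D_{N-a}(\chi\Delta h)=2\nabla\chi\cdot\nabla D_bh+(\Delta\chi)D_bh-(Z\cdot\nabla\chi)\Delta h .$$

It has order two, and its coefficients are supported in $\operatorname{supp}\nabla\chi$. Since $g$ and $\partial g$ are harmonic away from the poles, $\Delta\varphi=-\mathcal Mg$. By Lemma 8(a) and (b),

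$$\mathcal R=\int u\,\mathcal M(v-\mu^ag)=o(\omega+\epsilon|\beta_1|\mu^{2a}).$$

Next, since $a(q+1)=N$ and $\gamma(q+1)=N\min\{1,p\}>m$,

$$\int f_q(u)\chi D_au=-\int\frac{|u|^{q+1}}{q+1}Z\cdot\nabla\chi=o(\omega).$$

Integrating by parts in the other terms, we obtain

$$\partial J=\mathcal A+\epsilon\mathcal B+o(\omega+\epsilon|\beta_1|\mu^{2a}), \tag{4.5}$$

where

$$\mathcal A=\int\Big[\mu^af_p(v)\varphi-\frac{|v|^{p+1}}{p+1}Z\cdot\nabla\chi\Big],\qquad\mathcal B=\int\big[\mu^aP_v\varphi-P\,Z\cdot\nabla\chi-\kappa\chi P^\sharp\big].$$

*Step 2: an identity for $g$.* For small $t>0$ let $\Omega_t=\Omega\setminus\bigcup_j\overline{B_{td_j}(\xi_j)}$. Under $\partial$, its boundary moves with velocity $\chi Z$. For $r>1$, the transport formula gives

$$\partial\int_{\Omega_t}\frac{|g|^r}r=\int_{\Omega_t}\Big[f_{r-1}(g)\,\partial g+\operatorname{div}\Big(\chi Z\frac{|g|^r}r\Big)\Big].$$

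By the definition of $\varphi$, this is

$$-\partial\int_{\Omega_t}\frac{|g|^r}r=\int_{\Omega_t}\Big[f_{r-1}(g)\varphi-\frac{|g|^r}r\big(Z\cdot\nabla\chi+\kappa(N-rb)\chi\big)\Big]. \tag{4.6}$$

*Step 3: $\mathcal A=\omega(\partial W+o(1))$.*

Suppose first that $p<p_0$. The integral of $(Ad_j^a\Gamma(\cdot-\xi_j))^{p+1}$ over $\mathbb R^N\setminus B_{td_j}(\xi_j)$ does not depend on $(d,\xi)$. Hence

$$W=\lim_{t\to0}\Big[C(t)-\int_{\Omega_t}\frac{|g|^{p+1}}{p+1}\Big]$$

with $C(t)$ independent of $(d,\xi)$. Take $r=p+1$ in (4.6). Then $N-rb=0$ and $|g|^p$ is integrable, so the right side converges locally uniformly in $(d,\xi)$ as $t\to0$. Thus $W\in C^1$ and

$$\partial W=\int_\Omega\Big[f_p(g)\varphi-\frac{|g|^{p+1}}{p+1}Z\cdot\nabla\chi\Big].$$

Now $\omega=\mu^{(p+1)a}$, and $|\mu^{-a}v|^p\le C\rho^{-(N-2)p}$ is uniformly integrable. The claim follows from Lemma 8(a).

Suppose next that $p\ge p_0$. Then $W$ is smooth and $\mu^{(p+1)a}=o(\omega)$. The measures $\mu^a\omega^{-1}V_j^p\,dx$ on $\Omega$ concentrate at $\xi_j$ with mass $A'd_j^b+o(1)$. By Lemma 5(d),

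$$\mathcal A=\omega\Big(A'\sum_j\varsigma_jd_j^b\varphi(\xi_j)+o(1)\Big).$$

Let $g_j=g-\varsigma_jAd_j^a\Gamma(\cdot-\xi_j)$. Near $\xi_i$ we have $\varphi=-(\partial+D_b)g_i$. Near $\xi_j$ with $j\ne i$ we have $\varphi=-\partial g_j$. In both cases $d_j^b\varphi(\xi_j)=-\partial[d_j^bg_j(\xi_j)]$. The claim follows because $W=-A'\sum_j\varsigma_jd_j^bg_j(\xi_j)$.

*Step 4: Case I.* Here $\mu^{2a}\le C\int_\Omega\bar V^2\le C\vartheta$ and $u=o(\bar V)$. So all terms of $\mathcal B$ that contain $u$ are $o(\vartheta)$, and

$$\mathcal B=\beta_1\int\Big[\mu^av\varphi-\frac{v^2}2\big(Z\cdot\nabla\chi+\kappa(N-2b)\chi\big)\Big]+o(\vartheta).$$

If $N=3$, then $\mu^{-a}v-g\to0$ in $L^2$. Letting $t\to0$ in (4.6) with $r=2$ gives $\mathcal B=-\vartheta(\partial Q+o(1))$.

If $N\ge4$, then $\mu^{2a}=o(\vartheta)$. Lemma 8(a) gives

$$\mathcal B=-\kappa\sigma\beta_1T_1(\mu_i)+o(\vartheta)=-\vartheta(\partial Q+o(1)).$$

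This proves (4.4) in Case I.

*Step 5: Case II.* Here $\beta_1=0$ or $m\le2a$. Also $\nu^2\le C\mu^{\gamma-a}\omega$. Therefore

$$\epsilon\big(|\beta_1|\mu^{2a}+|\alpha|\mu^a\nu+|\beta_2|\nu^2\big)\le C\bar\epsilon\,\omega=o(\omega). \tag{4.7}$$

Both in $L^1(\Omega)$ and uniformly away from the poles, we have $\bar U=O(\nu)$ and $\bar V=O(\mu^a)$. So (4.7) bounds the first two terms of $\epsilon\mathcal B$, and (4.2) follows from (4.5).

Now insert Lemma 8(a) and (c) into $\int\chi P^\sharp$. For each $\eta>0$, the integrals $\frac12\int\chi v^2$, $\int\chi uv$ and $\frac12\int\chi u^2$ eventually differ from $T_1(\mu_i)$, $T_2(\mu_i)$ and $T_3(\mu_i)$ by at most

$$C\eta T_1+C_\eta\mu^{2a},\qquad C\eta T_2+C_\eta\mu^a\nu,\qquad C\eta T_3+C_\eta\nu^2,$$

respectively. Together with (4.7), this gives (4.3).

It remains to deduce (4.4) under (C$^\pm$). By (2.1),

$$T_3\asymp\mu^{N-2a}\ \ (2m>N),\qquad T_3\asymp\nu^2\ell\ \ (2m=N),\qquad T_3\asymp\nu^2\ \ (2m<N). \tag{4.8}$$

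* In (C1) we have $p<1$, because we are in Case II. Then $T_1\to\infty$, while $T_2$ and $T_3$ stay bounded.
* In (C2), $(N-2b)\beta_1=0$. Since $N-2a>2$, we have $T_3=o(\mu^2)+O(\nu^2)$. By (4.7), $\epsilon\beta_2T_3=o(\epsilon\vartheta+\omega)$.
* In (C3) only the $T_3$ term is present.
* In (C4), $2T_1=T_2=2T_3$ and $N-2a=N-2b=2$.

In each case (4.3) equals $\epsilon\sigma\beta T(\mu_i)+o(\epsilon\vartheta+\omega)$. Since $T(\mu_i)=(c_*d_i^\sigma+o(1))\vartheta(\mu)$, we obtain (4.4). ∎

## 5. A finite-dimensional flow

Assume (C). The exponent condition in (C3) means $m>N-2a$ if $p>1$, and $2m\ge N$ if $p\le1$. So in every row of the table, either $\sigma<m$, or $\sigma=m$ and $\vartheta=\omega\ell$. In particular $\vartheta/\omega$ is strictly decreasing near $\mu=0$ and tends to $\infty$ there.

If $\epsilon\asymp\omega/\vartheta$, then (2.3) holds. This needs checking only for $p<1$.

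* In (C1), $\epsilon\mu^{-(1-p)b}=\epsilon\vartheta\to0$, and $a\le b$.
* In (C2) with $\beta_2\ne0$, $\epsilon\mu^{-(1-p)a}\le C\mu^{2pa-2}\to0$.
* In (C3), $\epsilon\mu^{-(1-p)a}\asymp\mu^{2m-2a}/\vartheta\to0$.

Let $Y=\mathbb R^{k-1}\times\Omega^{(k)}$, a connected open set. For $y=(z,\xi)\in Y$, define $d(y)$ by $\log(d_{j+1}/d_1)=z_j$ and $\sigma Q(d,\xi)=1$. Put

$$\mathcal J(\mu,y)=J(\mu d(y),\xi),\qquad R(y)=W(d(y),\xi).$$

Thus $R$ is the $0$-homogeneous function $W\,(\sigma Q)^{-m/\sigma}$, and critical points of $\mathcal J$ give solutions of (1.1).

Let $\mathcal D\subset Y$ be compact, with $R>0$ on $\mathcal D$. Choose $0<\lambda_-<m\min_{\mathcal D}R$ and $\lambda_+>m\max_{\mathcal D}R$. Let $I_\epsilon=[\mu_-,\mu_+]$ be the interval of small $\mu$ on which $\lambda_-\le\epsilon\vartheta/\omega\le\lambda_+$. By (4.4), uniformly for $\mu\in I_\epsilon$ and $y$ in compact sets,

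$$\mu\partial_\mu\mathcal J=\omega\,(mR+o(1))-\epsilon\vartheta,\qquad\nabla_y\mathcal J=\omega\,(\nabla R+o(1)). \tag{5.1}$$

In particular $-\nabla\mathcal J$ points strictly into $I_\epsilon\times Y$ along $\{\mu_\pm\}\times\mathcal D$.

We have $\mu\omega'/\omega\to m$, $\mu\vartheta'/\vartheta\to\sigma$ and $\int_0^\mu\omega(t)\,dt/t\le C\omega(\mu)$. Integrate (5.1) first in $y$ at $\mu=\mu_-$, along paths of bounded length in a larger compact set, and then in $\mu$. For a constant $C_\epsilon$ we get

$$\mathcal J=C_\epsilon+\omega(\mu)(R(y)+o(1))-\epsilon\vartheta(\mu)/\sigma\qquad\text{on }I_\epsilon\times\mathcal D. \tag{5.2}$$

Given levels $h_1<h<h_2$, let $\bar\mu$ minimize $h\omega-\epsilon\vartheta/\sigma$ over $I_\epsilon$, with minimum value $M_\epsilon$. Define the compact set

$$\Sigma=\{(\mu,y)\in I_\epsilon\times\mathcal D:\ \mathcal J\le C_\epsilon+M_\epsilon\}.$$

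For small $\epsilon$, (5.2) gives

$$\{\bar\mu\}\times(\mathcal D\cap\{R\le h_1\})\ \subset\ \Sigma\ \subset\ I_\epsilon\times\{R<h_2\}. \tag{5.3}$$

So the flow of $-\nabla\mathcal J$ can leave $\Sigma$ only at points with $y\in\partial\mathcal D$ and $R(y)<h_2$.

**Lemma 10.** *If $R\ge h_2$ on $\partial\mathcal D$, then for small $\epsilon$ the function $\mathcal J$ has at least $\operatorname{cat}_Y(\mathcal D\cap\{R\le h_1\})$ critical points in $I_\epsilon\times\mathcal D$.*

*Proof.* The set $\Sigma$ is compact and positively invariant. By the Lusternik–Schnirelmann theorem it contains at least $\operatorname{cat}_{(0,\infty)\times Y}(\Sigma)$ critical points. Now use (5.3). ∎

We also need

$$\tau\asymp\delta^{-m}. \tag{5.4}$$

For $p\ge p_0$ this is the classical estimate for the Robin function. For $p<p_0$, $\tau(\xi)$ is a multiple of $\int[\Gamma(x-\xi)^{p+1}-G(x,\xi)^{p+1}]dx$, whose integrand is nonnegative. Replacing $G$ by the smaller Green function of $B_{\delta(\xi)}(\xi)$ gives the upper bound, by scaling. Integrating only over an exterior ball whose radius and distance from $\xi$ are comparable to $\delta(\xi)$ gives the lower bound.

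## 6. Proofs of Theorems 1 and 2 and Corollary 4

### Proof of Theorem 1(i)

Take $k=1$, so that $Y=\Omega$. The function $Q(1,\cdot)$ is constant if $N\ge4$ and bounded if $N=3$. By (5.4), $R\to\infty$ at $\partial\Omega$.

Choose $h_1$ so large that $\{R\le h_1\}$ contains a deformation retract of $\Omega$, and let $\mathcal D=\{R\le h_2\}$. Lemma 10 and Remark 7 give $\operatorname{cat}(\Omega)$ distinct one-bubble solutions.

By Lemma 5(a), $v=v^0+o(\mathsf v)\ge c\mathsf v>0$. If $p<q$, then

$$(-\Delta-\epsilon\alpha)u=v^p+\epsilon\beta_1v>0 .$$

Indeed, either $\beta_1\ge0$, or $p\le1$ and $\epsilon|\beta_1|v^{1-p}\le C\bar\epsilon$. So $u>0$ by the maximum principle. If $p=q$, then $Kv^p\ge c\mathsf v$ as in Lemma 5(a), while $|u-Kv^p|\le C\epsilon K\bar V\le C\epsilon\mathsf v$. Again $u>0$. ∎

### Proof of Theorem 1(ii)

By Remark 7, we may assume that the sequence consists of solutions given by Proposition 6, with $k=1$, $d=1$ and $\mathbf c=0$. Thus $\mu\partial_\mu J=0$.

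If (C$^\pm$) holds, then (4.4) gives

$$\omega\,(m\tau+o(1))=\epsilon\vartheta\,(\sigma Q+o(1)).$$

Since $\tau>0$ and $\sigma Q\neq0$, this forces $\sigma Q>0$, which is (C).

Suppose that (C$^\pm$) fails. Then we are in Case II. We show that $\epsilon\int\chi P^\sharp\le o(\omega)$, which contradicts (4.2). Note that $(N-2b)\beta_1=0$ if $p<q$. There are three possibilities.

*1. $m<2$.* Then $T_2=O(\omega)$ by (2.1). Since $p\ge1$, we have $U_{\mu,0}\le CV_{\mu,0}$ on $B_1$, so $T_3\le CT_2$. If $p=q$, then $T_1=T_3$. The claim follows from (4.3).

*2. $m\ge2$ and $p<q$.* Then $\alpha=0$. If $\beta_2=0$, then $P^\sharp=0$. Otherwise the exponent condition in (C3) fails. If $p>1$, this gives $2a<m\le N-2a$. If $p=1$, it gives $2m<N$, and moreover $\nu^2=\omega$. In both cases $T_3=O(\omega)$ by (4.8), and the claim follows from (4.3).

*3. $m\ge2$ and $p=q$.* Then $2\alpha+\beta_1+\beta_2=0$ and $P^\sharp=2P$. With $s=u+v$ and $t=u-v$,

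$$2P=-\alpha t^2-\tfrac{\beta_1-\beta_2}2\,st,\qquad-\Delta t+f_p(u)-f_p(v)=\epsilon\Big(\tfrac{\beta_1-\beta_2}2\,s+2\alpha t\Big).$$

Test this equation with $t$ and use the monotonicity of $f_p$. For small $\epsilon$,

$$2\epsilon\int_\Omega P\le\epsilon\alpha\int_\Omega t^2-\int_\Omega|\nabla t|^2\le0 .$$

Since $\epsilon\int(1-\chi)|P|=O(\epsilon\omega)$, the claim follows. ∎

### Proof of Theorem 2

By Theorem 1(ii) and Remark 7, we may use (4.4) with $d=1$ and $\nabla J=0$. The derivative in the scale gives $\epsilon_n\vartheta/\omega\to\lambda:=m\tau(\xi)/(\sigma Q(1,\xi))$. The derivatives in the position then give $\nabla\tau(\xi)=\lambda\nabla_\xi Q(1,\xi)$. This says that $\xi$ is critical for $\tau|Q(1,\cdot)|^{-m/\sigma}$. ∎

### Proof of Corollary 4

Let $\Omega_0=\bigcup\Omega_j^*$. By [MP, Lemma 3.2], $H_{\Omega_\eta}\to H_{\Omega_0}$ locally uniformly on $\Omega_0\times\Omega_0$. Also $|\Omega_\eta\setminus\Omega_0|\to0$. Let the $\xi_i$ lie in the chosen components. By dominated convergence, locally uniformly,

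$$W\to W_0=\sum_id_i^m\tau_i(\xi_i),\qquad Q\to Q_0=\sum_id_i^\sigma Q_i(1,\xi_i),$$

where $\tau_i$ and $Q_i$ are the one-bubble functions of those components.

By (5.4) and $\sigma<m$, each summand of $W_0-Q_0$ has a nonempty compact set of minimizers. The minimum of $W_0-Q_0$ along a ray $\{td:t>0\}$ is a strictly increasing function of $R_0=W_0(\sigma Q_0)^{-m/\sigma}>0$. So $R_0$ also has a nonempty compact set of minimizers.

Let $\mathcal D$ be a compact neighbourhood of this set. For small $\eta$ we have $0<\min_{\mathcal D}R<\min_{\partial\mathcal D}R$, and Lemma 10 applies. ∎

## 7. Proof of Theorem 3

Let $p\ge1$, $k=2$ and $(\varsigma_1,\varsigma_2)=(+,-)$. Then $\sigma>0$ and $m\ge2a$. The involution

$$\iota(z,\xi_1,\xi_2)=(-z,\xi_2,\xi_1)$$

is an isometry of $Y$ without fixed points, and it preserves $R$. By uniqueness in Proposition 6 it sends $(u,v)$ to $-(u,v)$, so it also preserves $\mathcal J$.

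It therefore suffices to estimate $R$ for $r=e^z\le1$. In these estimates $W$ and $Q$ are evaluated at $d=(1,r)$.

Define $S(x,y)=\int_\Omega G(x',x)^pG(x',y)dx'$ if $p<p_0$, and $S=G$ if $p\ge p_0$.

**Lemma 11.** *(a) For $r\le1$ we have $W=\tau(\xi_1)+r^m\tau(\xi_2)+\Theta$, where both $\Theta$ and $r\partial_r\Theta$ lie between*

$$c\,r^aS(\xi_1,\xi_2)\qquad\text{and}\qquad Cr^a\big(S(\xi_1,\xi_2)+S(\xi_2,\xi_1)\big).$$

*The constants do not depend on $r$ or $\xi$.*

*(b) $S(x,y)\ge c\,\delta(x)^p\delta(y)$, and $S(x,y)\to\infty$ when $x$ and $y$ tend to the same point of $\Omega$. For fixed $x$ and $y$ near $\partial\Omega$, we have $S(x,y)+S(y,x)\le C_x\delta(y)$.*

*Proof.* For $p\ge p_0$ this is immediate from (1.3), (2.2) and $b\ge a$. Let $p<p_0$.

(a) Put $G_1=AG(\cdot,\xi_1)$ and $G_2=Ar^aG(\cdot,\xi_2)$. By (1.3),

$$\Theta=\int_\Omega\frac{G_1^{p+1}+G_2^{p+1}-|G_1-G_2|^{p+1}}{p+1}=\int_\Omega\int_0^{G_2}\big(t^p+f_p(G_1-t)\big)\,dt\,dx .$$

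For $s,t\ge0$ and $p\ge1$,

$$2^{1-p}s^p\le t^p+f_p(s-t)\le C(s^p+st^{p-1}).$$

These bounds justify differentiation under the integral, which gives

$$r\partial_r\Theta=a\int_\Omega\big(G_2^p+f_p(G_1-G_2)\big)G_2 .$$

They also give the asserted estimates for $\Theta$ and $r\partial_r\Theta$.

(b) The lower bound follows from (2.2). The divergence follows from Fatou's lemma, because $(N-2)(p+1)>N$. To bound $S(x,y)$, use $G(x',y)\le C\delta(y)|x'-y|^{1-N}$. To bound $S(y,x)$, use

$$G(x',y)^p\le C\frac{\delta(y)}{\delta(x')}|x'-y|^{-(N-2)p},\qquad G(x',x)\le C_x\delta(x')|x'-x|^{2-N}.$$

In both integrals the two singularities are integrable and stay apart. ∎

For $r\le1$ the function $Q$ is bounded, so $R\ge cW>0$. By Lemma 11 and (5.4),

$$\{|z|\le z_0,\ R\le h\}\ \text{ is compact in }Y\text{ for all }z_0\text{ and }h. \tag{7.1}$$

The exponent $\sigma_*$ enters through the elementary identity

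$$\min_{t>0}\ \max\{r^mt^{-m},\ r^at\}=r^{\sigma_*}, \tag{7.2}$$

where the minimum is attained at $t=r^{(m-a)/(m+1)}$.

### The case $N\ge4$ and $\sigma<\sigma_*$

Here $R=c_0W(1+r^\sigma)^{-m/\sigma}$ with a constant $c_0>0$. Put $R_\infty=c_0\min\tau$.

Let $\xi_1$ minimize $\tau$, and choose $\xi_2$ with $\delta(\xi_2)=r^{(m-a)/(m+1)}$. Lemma 11 and (5.4) give $W\le\min\tau+Cr^{\sigma_*}$. Since $\sigma<\sigma_*$, we get $R<R_\infty$ for small $r$.

On the other hand, $R\ge R_\infty(1+e^{-\sigma|z|})^{-m/\sigma}$ everywhere. Choose $\inf R<h_1<h_2<R_\infty$. Then $|z|$ is bounded on $\mathcal D=\{R\le h_2\}$, so $\mathcal D$ is compact by (7.1). Lemma 10 gives the required solution.

### The case $N=3$ or $\sigma>\sigma_*$

Fix a closed ball $\overline{B_{t_0}(x_0)}\subset\Omega$ and put $\xi(\theta)=(x_0+t_0\theta,\ x_0-t_0\theta)$ for $\theta\in\mathbb S^{N-1}$. By Lemma 11, and because $Q$ stays bounded away from zero for these configurations, $R(z,\xi(\theta))$ is bounded on $\mathbb R\times\mathbb S^{N-1}$. Let $h_1$ be an upper bound, and take $h_2>h_1$.

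*Claim.* For large $z_0$, we have $\partial_zR>0$ on $\{z=-z_0,\ R\le h_2\}$.

On $\{z\le0,\ R\le h_2\}$ the function $W$ is bounded, so $\xi_1$ stays in a compact subset of $\Omega$. By Lemma 11, (5.4) and (7.2),

$$r\partial_rW\ge c\big(r^m\delta(\xi_2)^{-m}+r^a\delta(\xi_2)\big)\ge c\,r^{\sigma_*}.$$

Hence

$$\partial_z\log R\ge c\,r^{\sigma_*}-\frac m\sigma\,\frac{r\partial_rQ}Q .$$

If $N\ge4$, the subtracted term is at most $mr^\sigma=o(r^{\sigma_*})$. If $N=3$, then (2.2) gives $\int G(\cdot,\xi_2)^2\le C\delta(\xi_2)$ and $\int G(\cdot,\xi_1)G(\cdot,\xi_2)\ge c\,\delta(\xi_2)$. So for small $r$,

$$r\partial_rQ=a\beta_1A^2r^a\int_\Omega\big(r^aG(\cdot,\xi_2)-G(\cdot,\xi_1)\big)G(\cdot,\xi_2)\le0 .$$

This proves the claim. By symmetry, $\partial_zR<0$ on $\{z=z_0,\ R\le h_2\}$.

Apply Section 5 with $\mathcal D=\{|z|\le z_0,\ R\le h_2\}$, which is compact by (7.1). By (5.3), $\Sigma$ contains the cylinder

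$$\mathcal C=\{(\bar\mu,z,\xi(\theta)):\ |z|\le z_0,\ \theta\in\mathbb S^{N-1}\}.$$

The involution acts on $\mathcal C$ by $(z,\theta)\mapsto(-z,-\theta)$.

The flow of $-\nabla\mathcal J$ can leave $\Sigma$ only through the walls $z=\pm z_0$. By the claim and (5.1), it crosses these walls transversally and outward at all their points in $\Sigma$. Let $O_\pm$ be the set of points of $\Sigma$ whose orbit leaves through $z=\pm z_0$. These sets are disjoint and relatively open, $\iota$ exchanges them, and $O_\pm$ contains $\Sigma\cap\{z=\pm z_0\}$.

The set $\Sigma_0=\Sigma\setminus(O_+\cup O_-)$ is compact, $\iota$-invariant and positively invariant. It is nonempty because $\mathcal C$ is connected. We show that its Krasnoselskii genus with respect to $\iota$ is at least $N$.

Otherwise there is an odd continuous map $F:\Sigma_0\to\mathbb R^{N-1}\setminus\{0\}$. Extend it to an odd continuous map $F:\Sigma\to\mathbb R^{N-1}$. Let $F_0=\pm\operatorname{dist}(\cdot,\Sigma_0)$ on $O_\pm$ and $F_0=0$ on $\Sigma_0$. Then

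$$\big((z_0-|z|)F,\ F_0\big):\mathcal C\to\mathbb R^N$$

is odd, continuous and nowhere zero. After normalization it is constant on each end of $\mathcal C$. Collapsing the two ends to points gives an odd map $\mathbb S^N\to\mathbb S^{N-1}$. This contradicts the Borsuk–Ulam theorem.

By the equivariant Lusternik–Schnirelmann theorem, $\Sigma_0$ contains at least $N$ pairs of critical points of $\mathcal J$. By Remark 7 they give $N$ distinct pairs $\pm(u,v)$ of two-bubble solutions with opposite signs. ∎
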